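\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[linkcolor=black,colorlinks=true,citecolor=black]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bigL}{\operatorname{big}_L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Optimal Separator Bounds at All Scales for\\ Geometric Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many edges must be removed to cut $k$ vertices off the giant component of a Geometric Inhomogeneous Random Graph (GIRG) with minimum component distance in dimension $d\ge 2$. The answer is $\Theta(\lceil k/\log(en/k)\rceil)$, simultaneously for all $k$ up to half the size of the giant. It holds for every power law exponent $\beta>2$, whenever a giant exists. We also show that the giant has diameter $\Theta(\log n)$ and mixing time $\Theta(\log^3 n/(\log\log n)^2)$, and we characterise the Boolean distance functions that behave in this way.
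\end{abstract}

\section{Introduction}

\emph{Geometric Inhomogeneous Random Graphs (GIRGs)}, due to Bringmann, Keusch and Lengler~\cite{BKLeu,BKLgen}, combine heavy-tailed degrees with a latent geometry. Every vertex carries a weight and a random point of a torus, and heavy or nearby vertices are likely to be joined. For power law exponent $\beta\in(2,3)$, several properties do not depend on how distance is measured: w.h.p.\footnote{With high probability, that is, with probability $1-o(1)$ as $n\to\infty$.} there is a giant component, and both its diameter and the sizes of the other components are polylogarithmic~\cite{BKLgen}. Separators do depend on the geometry. A euclidean giant can be cut into two parts of linear size by deleting $n^{1-\Omega(1)}$ edges~\cite{BKLeu}. For the \emph{minimum component distance} (MCD) in dimension $d\geq 2$, Lengler and Todorovi\'c~\cite{LT} proved the opposite: for every $\delta>0$ there is an $\eta>0$ such that w.h.p.\ every cut of the giant with at least $\delta n$ vertices on both sides has more than $\eta n$ edges.

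Their theorem does not determine how $\eta$ depends on $\delta$, it says nothing about sets of size $o(n)$, and it is restricted to $\beta<3$. In this paper we settle all three points. We show that the cheapest way of cutting off $k$ vertices costs $\Theta(\lceil k/\log(en/k)\rceil)$ edges, for all $k$ at once. In particular, the best $\eta$ is $\Theta(\delta/\log(1/\delta))$. Behind this is a stronger inequality for vertex boundaries, by which connected sets of at least logarithmic size expand by a constant factor. We need only a moment of order larger than one for the weights, and we do not assume that the model is bounded away from the threshold at which the giant appears.

The proof in~\cite{LT} adapts the two-round exposure of {\L}uczak and McDiarmid~\cite{LMD} by holding back a small set of vertices. We keep this idea, but a union bound over all sparse cuts is too expensive for small sets. Our \emph{main technical contribution} is an exponential tail bound for the non-giant components that is stable under random vertex deletion, together with a convexity argument which shows that any giant survives a small random deletion. Section~\ref{secOutline} gives an overview.

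\paragraph{Background on separators in GIRGs.}
Two later papers are closest to ours. Kaufmann, Ravi and Schaller~\cite{KRS} extended the study of cuts between linear size sets to \emph{Boolean distance functions}, which are built from the coordinates by minima and maxima. Kaufmann, Lengler, Schaller and Sturm~\cite{KLSS} proved for MCD and $\beta\in(2,3)$ that the vertices of degree at least $\log^\gamma n$, where $\gamma>1/(3-\beta)$, induce an expander. They obtain unbounded expansion factors, but only in this subgraph of $o(n)$ vertices, and they ask which Boolean distance functions give expansion at all scales. We answer the corresponding question for the whole giant. Our criterion differs from the one stated in~\cite{KRS}, which needs a correction; see the end of Section~\ref{secResult}. A logarithmic diameter was recently established for euclidean threshold GIRGs~\cite{BLLR}.

\paragraph{Background on the expansion of giant components.}
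The lower bound $k/\log(en/k)$ and the expansion of large connected sets are known for connected graphs with $\eps n$ independent random edges added~\cite{KRSam}. Such edges are not available in a GIRG. The giant of a supercritical Erd\H{o}s--R\'enyi graph mixes in time $\Theta(\log^2 n)$, and the obstacle is formed by long paths~\cite{FR,BKW}. We find that MCD-GIRGs mix more slowly, because clustering places dense sets of $\Theta(\log n/\log\log n)$ vertices at the ends of such paths. Cliques also slow down the walk in heavy-tailed random intersection graphs, there to a polynomial time scale~\cite{Koval}.

\paragraph{Structure of the Paper.}
Section~\ref{secModel} defines the model, and Section~\ref{secResult} states the results. After an outline in Section~\ref{secOutline} and preparations in Section~\ref{secTools}, we prove the main theorem in Section~\ref{secProof}. Section~\ref{secSep} derives the bounds on separators. The mixing time is treated in the appendix.

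\section{Model}\label{secModel}

The vertex set is $V=\{1,\dots,n\}$, and each vertex $v$ has a deterministic weight $w_v$. The positions $x_v$ are independent and uniform in $\T^d=\mathbb R^d/\mathbb Z^d$, where $d$ is constant. Given the positions, each pair $\{u,v\}$ is an edge independently with probability $p_{uv}=p_{uv}(x_u,x_v)$. We call the resulting graph $G$.

\subsection{Requirements of the GIRG Model}

\paragraph*{Distance Function.}
For $I\subseteq\{1,\dots,d\}$ let $\|x\|_I:=\max_{i\in I}|x_i|_T$, where $|\cdot|_T$ is the distance to the nearest integer. We fix a non-empty family $\cI$ of non-empty sets of coordinates and measure distances by
\[
\kappa(x):=\min_{I\in\cI}\|x\|_I .
\]
The MCD is the case in which $\cI$ consists of all singletons. Let $D:=\min_{I\in\cI}|I|$ and $\cI_D:=\{I\in\cI : |I|=D\}$. A ball of radius $r\le 1/2$ has volume $\Theta(r^D)$.

\paragraph*{Edge Probabilities.}
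In view of this volume, the condition of~\cite{BKLgen,LT} says that for constants $\alpha>1$ and $c_L,c_U>0$,
\begin{equation}\label{EP}\tag{EP}
c_L\min\Big\{1,\frac{w_uw_v}{n\,\kappa(x_u-x_v)^D}\Big\}^{\alpha}\le p_{uv}\le c_U\min\Big\{1,\frac{w_uw_v}{n\,\kappa(x_u-x_v)^D}\Big\}^{\alpha}.
\end{equation}
Within these bounds, $p_{uv}$ is an arbitrary measurable function.

\paragraph*{Weights.}
We assume that for some constant $\sigma\in(0,1)$,
\begin{equation}\label{W}\tag{W}
\min_{v} w_v\ge 1\qquad\text{and}\qquad \sum_{v} w_v^{1+\sigma}=O(n).
\end{equation}
The normalisation $w_v\geq1$, in place of $w_v=\Omega(1)$, affects only $c_L$ and $c_U$. Power law weights with any exponent $\beta>2$ satisfy~\eqref{W} for $\sigma<\beta-2$. This includes the weak power laws of~\cite{LT}.

\subsection{Boolean Distance Functions}

\begin{definition}
The distance function is \emph{split} if every $I\in\cI$ is disjoint from some $J\in\cI_D$. It is \emph{pinned} if all members of $\cI_D$ have a coordinate in common.
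\end{definition}

The MCD is split for $d\ge2$, and the maximum norm is pinned. A \emph{Boolean distance function}~\cite{KRS} is either a single coordinate $|x_i|_T$, or the minimum or maximum of two Boolean distance functions $\kappa_1,\kappa_2$ on disjoint sets of coordinates.

\begin{lemma}\label{lemBDF}
Every Boolean distance function is split or pinned.
\end{lemma}
\begin{proof}
We use induction. A single coordinate is pinned. Let $\kappa_1,\kappa_2$ have families $\cI^1,\cI^2$ with minimum sizes $D_1\le D_2$. Their maximum has the family $\{I_1\cup I_2: I_1\in\cI^1, I_2\in\cI^2\}$. It is split if both parts are split, and pinned otherwise. Their minimum has the family $\cI^1\cup\cI^2$. It is split if $D_1=D_2$, and it has the type of $\kappa_1$ if $D_1<D_2$.
\end{proof}

\subsection{Notation}

We write $K$ for the vertex set of a largest component of $G$. The model \emph{has a giant} if there is a constant $\theta>0$ with $|K|\ge\theta n$ w.h.p. For $S\subseteq V$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$. Let $E(S)$ and $\partial S$ be the sets of edges with two endpoints and with exactly one endpoint in $S$, respectively. Put $\vol(S):=\sum_{v\in S}\deg(v)$ and $W(S):=\sum_{v\in S}w_v$. We call $S$ connected if $G[S]$ is. For a graph $H$, let $\bigL(H)$ be the number of vertices in components of size at least $L$.

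Logarithms are natural, and $n$ is always sufficiently large. Implicit constants may depend on the model and on constants fixed earlier, but never on the vertices or sets under consideration.

\section{Our Results}\label{secResult}

Our main theorem is an isoperimetric inequality for all vertex sets that are noticeably smaller than the largest component.

\begin{theorem}[Main Theorem]\label{thmMain}
Let $G$ be a GIRG with a split distance function, for example the MCD with $d\ge2$. For every $\delta>0$ there is a $c>0$ such that w.h.p.\ the following holds. If $\emptyset\ne S\subseteq V$, $|S|\le|K|-\delta n$, and $G[S]$ has $s$ components, then
\[
|N(S)|\ge c|S|-s\log(en/s).
\]
In particular, $|N(S)|\ge c|S|/2$ if $S$ is connected and $\frac2c\log(en)\le|S|\le|K|-\delta n$.
\end{theorem}

In the next three statements we assume that the distance function is split and that the model has a giant. The latter is automatic for power laws with $\beta\in(2,3)$, by~\cite[Theorems 5.9 and 7.3]{BKLgen}.

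\begin{theorem}[Optimal Edge Separators]\label{thmEdge}
W.h.p., uniformly for all $1\le k\le|K|/2$,
\[
\min\{|\partial S| : S\subseteq K,\ |S|=k\}=\Theta\left(\left\lceil\frac{k}{\log(en/k)}\right\rceil\right).
\]
\end{theorem}

The main theorem of~\cite{LT} is the lower bound in the range $k=\Omega(n)$.

\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item W.h.p.\ all components other than $K$ have $O(\log n)$ vertices.
\item W.h.p.\ $K$ has diameter $\Theta(\log n)$.
\item For every $\delta>0$ there is an $\eta>0$ such that w.h.p.\ the deletion of any $\eta n$ vertices from $K$ leaves a component of size at least $|K|-\delta n$. In particular, the treewidth is $\Theta(n)$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thmMix}
W.h.p.\ the lazy random walk on $K$ has total variation mixing time $\Theta(\log^3 n/(\log\log n)^2)$.
\end{theorem}

By Lemma~\ref{lemBDF}, the following statement covers all remaining Boolean distance functions.

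\begin{theorem}\label{thmPinned}
If the distance function is pinned, then there is a constant $\xi>0$ such that w.h.p.\ one can delete at most $n^{1-\xi}$ edges of $G$ so that all components have at most $n^{1-\xi}$ vertices.
\end{theorem}

In the arXiv version of~\cite{KRS} it is stated that sublinear separators exist only if $\kappa$ is the maximum of one coordinate and a function of the others. The function $\min\{|x_1|_T,\max\{|x_2|_T,|x_3|_T\}\}$ is not of this form, but it is pinned, so it has sublinear separators. The argument in~\cite{KRS} treats two disjoint sets of coordinates as two GIRGs, and this requires both sets to have size $D$.

\section{Proof Outline}\label{secOutline}

\paragraph{Random Deletions.}
Let $G_t$ arise from $G$ by keeping each vertex with probability $t$, where $t$ is close to $1$. If $S$ has $k$ vertices and $|N(S)|\le\eta k$, then with probability at least $t^k(1-t)^{\eta k}$ the set $S$ is kept and $N(S)$ is deleted. The exponential rate of this probability can be made as small as we like. Hence it suffices to prove that non-giant components of $G_t$ have exponential tails, at a rate that does not deteriorate as $t\to1$. In percolation theory, this route from tail bounds to expansion goes back to an idea of Kesten; see~\cite{CPP} and~\cite[Proposition 3.3]{HH}.

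\paragraph{Tail Bounds in a GIRG.}
A split geometry contains a grid with $\Theta(n)$ rows and columns, such that vertices in a common row or column are adjacent with constant probability. A fresh vertex joins two given sets with constant probability if it lands in a row of the first and a column of the second. Thus $\Omega(n)$ fresh vertices attach a set with $\Omega(k)$ rows to the giant with probability $1-e^{-\Omega(k)}$. There are two difficulties. The component that we want to attach depends on the fresh vertices, and we handle this by the order in which they are uncovered (Section~\ref{secProc}). It might also be crowded into few rows, which is excluded by Lemma~\ref{lemRows}.

\paragraph{Survival of the Giant.}
To hold back fresh vertices we need a giant in $G_{1-\eps}$. We show that deleting an $\eps$-fraction of the vertices lowers $\bigL$ by only $O(\eps\sqrt L\,n)$ in expectation. On the other hand, $\eps n$ fresh vertices merge the components of size at least $L$ as soon as $\eps L$ is large. Both conditions can be met at once. The factor $\sqrt L$ is familiar from fluctuation estimates for percolation~\cite{AKN,Newman}. We obtain it from convexity.

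\section{Preliminaries and Tools}\label{secTools}

\subsection{Tools}

If $X$ is a sum of independent indicators with mean $\mu$, then the Chernoff bounds give $\Pr[X\le\mu/2]\le e^{-\mu/8}$ and $\Pr[X\ge y]\le(e\mu/y)^y$ for $y\geq\mu$. We use two further inequalities for a function $f$ of independent variables $Z_1,\dots,Z_n$; see~\cite[Theorems 3.1 and 6.2]{BLM}. The Efron--Stein inequality states that $\Var f\le\sum_u\Ex(f-f_u)^2$ whenever $f_u$ does not depend on $Z_u$. McDiarmid's inequality states that $\Pr[f\le\Ex f-y]\le\exp(-2y^2/(n\Lambda^2))$ if each variable affects $f$ by at most $\Lambda$.

Let $Y_{uv}$ and $t_v$ be independent and uniform in $[0,1]$. We insert the edge $\{u,v\}$ if $Y_{uv}<p_{uv}$, and we put $V_t:=\{v:t_v\le t\}$ and $G_t:=G[V_t]$. All of this is a function of the independent variables $Z_v:=(x_v,t_v,(Y_{uv})_{u<v})$, and $G-v$ does not depend on $Z_v$.

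Let $\varphi^I_{uv}(z):=c_U\min\{1,w_uw_v/(n\|z\|_I^D)\}^\alpha$. For $I\in\cI$, the set $\{z: \|z\|_I^D\le y\}$ has volume at most $2^Dy$. As $\alpha>1$, there is a constant $C_0\ge 1$ with
\begin{equation}\label{U}
p_{uv}\le\sum_{I\in\cI}\varphi^I_{uv}(x_u-x_v)\qquad\text{and}\qquad\sum_{I\in\cI}\int_{\T^d}\varphi^I_{uv}(z)\,dz\le C_0\frac{w_uw_v}{n}.
\end{equation}
So, given $x_v$, the degree of $v$ is a sum of independent indicators with mean $O(w_v)$, and $\Ex[\deg(v)^2]=O(w_v^2)$. With $\zeta:=\sigma/(1+\sigma)$, condition~\eqref{W} gives $\max_v w_v=O(n^{1-\zeta})$ and $\sum_v w_v^2=O(n^{2-\zeta})$. Hence the Efron--Stein inequality yields, for any function $f$ of graphs,
\begin{equation}\label{ES}
|f(G)-f(G-u)|\le\Lambda(\deg(u)+1)\ \text{ for all }u\quad\Longrightarrow\quad\Var f(G)=O(\Lambda^2n^{2-\zeta}).
\end{equation}
We fix a constant $B$ such that at least $n/2$ vertices have weight at most $B$, and we call the vertices of weight at most $B$ \emph{light}.

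\begin{lemma}\label{lemVol}
Let $X_\Delta:=\sum_v\max\{\deg(v)-\Delta,0\}$. Then $\Ex X_\Delta=O(\Delta^{-\sigma}n)$. W.h.p.\ $G$ has $O(n)$ edges. For every $\gamma>0$ there is an $\eta>0$ such that w.h.p.\ $\vol(S)<\gamma n$ for all $S$ with $|S|\le\eta n$.
\end{lemma}
\begin{proof}
We have $X_\Delta\le\Delta^{-\sigma}\sum_v\deg(v)^{1+\sigma}$ and $\Ex[\deg(v)^{1+\sigma}]=O(w_v^{1+\sigma})$, which gives the first claim. By~\eqref{ES} with $\Lambda=2$, w.h.p.\ $X_\Delta=\Ex X_\Delta+o(n)$ for constant $\Delta$. The other claims follow from $\vol(S)\le\Delta|S|+X_\Delta$.
\end{proof}

\subsection{Rows and Columns}

From now on the distance function is split, except in the proof of Theorem~\ref{thmPinned}. Fix disjoint $I',I''\in\cI_D$. Divide every coordinate into $\lceil n^{1/D}\rceil$ equal intervals. The \emph{row} of a position is the tuple of intervals containing its $I'$-coordinates, and the \emph{column} is defined in the same way from $I''$. There are $M:=\lceil n^{1/D}\rceil^D\in[n,2^Dn]$ rows and as many columns. The row and the column of a vertex are independent and uniform, and $p_{uv}\ge c_L$ if $u$ and $v$ share a row or a column.

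Let $S_1,S_2$ be disjoint sets with known positions, where $S_1$ occupies $r_1$ rows and $S_2$ occupies $r_2$ columns. For a vertex $u\notin S_1\cup S_2$ about which nothing has been uncovered, it follows that
\begin{equation}\label{bridge}
\Pr[u\text{ has neighbours in both }S_1\text{ and }S_2]\ge c_L^2\,r_1r_2/M^2 .
\end{equation}
The next lemma is essentially~\cite[Lemma 6.2]{LT}.

\begin{lemma}\label{lemGlobal}
For every $\gamma>0$ there is a $\rho>0$ such that, with probability at least $1-2e^{-n}$, every set of at least $\gamma n$ vertices occupies at least $\rho n$ rows and at least $\rho n$ columns.
\end{lemma}
\begin{proof}
There are at most $2^{n+M}$ ways to choose at least $\gamma n$ vertices and fewer than $\rho n$ rows. The vertices lie in these rows with probability at most $\rho^{\gamma n}$. For small $\rho$ the product is at most $e^{-n}$. The same holds for columns.
\end{proof}

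\subsection{Uncovering Procedure}\label{secProc}

For $R\subseteq V$, let $C_t(R)$ be the union of the components of $G_t$ that meet $R$. Given $\eps\in(0,1)$, $t\in[1-\eps/2,1]$ and $R$, we uncover $G_t$ as follows.

\paragraph*{Phase 1.} Uncover all $t_v$, the positions in $V_{1-\eps}$, and the graph $G_{1-\eps}$. Let $K'$ be a largest component of this graph, and let $F:=V_t\setminus V_{1-\eps}$.

\paragraph*{Phase 2.} For each $u\in F$ uncover only \emph{whether} $u$ has a neighbour in $K'$. Let $F'$ be the set of those that do.

\paragraph*{Phase 3.} Uncover the positions in $F\setminus F'$ and the graph $G_t-F'$. Let $C'$ be the union of the components of $G_t-(K'\cup F')$ that meet $R$.

\paragraph*{Phase 4.} Uncover the positions in $F'$ and the remaining edges.

\medskip
Phase 3 does not inspect any variable that involves a vertex of $F'$. Therefore, given Phases 1--3, the data of the vertices $u\in F'$ (the position and the edges to $V_t\setminus F'$) are independent of each other. Each has the law of a fresh vertex conditioned on having a neighbour in $K'$.

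\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

The proof rests on two statements, Lemmas~\ref{lemRobust} and~\ref{lemTail}. The first says that almost all of the giant survives a small random deletion.

\begin{lemma}\label{lemRobust}
For every $\gamma\in(0,1)$ there are constants $L$ and $\eps\in(0,1)$ such that the following holds with $\nu:=\Ex[\bigL(G)]$.
\begin{enumerate}[(i)]
\item W.h.p.\ $\bigL(G)\le\nu+\gamma n$.
\item With probability $1-e^{-\Omega(n)}$, the largest component of $G_{1-\eps}$ has size at least $\nu-\gamma n$.
\end{enumerate}
\end{lemma}

For its proof we need to know how $\bigL$ reacts to deletions.

\begin{lemma}\label{lemConvex}
For constants $L\ge4$ and $0<\eps\le1/\sqrt L$,
\[
\Ex[\bigL(G_{1-\eps})]\ge\Ex[\bigL(G)]-8\eps\sqrt L\,n-o(n).
\]
\end{lemma}
\begin{proof}
Call a set $S$ \emph{small} if $|S|<L$ and $W(S)\le n^{\zeta/3}$. Let $\psi(t)$ be the expected number of vertices in small components of $G_t$. Any other component with fewer than $L$ vertices contains one of the $o(n)$ vertices of weight more than $n^{\zeta/3}/L$. Thus
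\begin{equation}\label{eqPsi}
\Ex[\bigL(G_t)]=tn-\psi(t)-o(n).
\end{equation}
For a small set $S$ and $u\notin S$, let $a_u$ be the probability that $u$ has a neighbour in $S$, given the positions in $S$. Then
\[
\psi(t)=\sum_{S\text{ small}}|S|\cdot\Ex\big[\mathbf 1\{S\text{ is connected}\}\,g_S(t)\big],\qquad g_S(t):=t^{|S|}\prod_{u\notin S}(1-ta_u).
\]
By~\eqref{U} we have $a_u\le C_0w_uW(S)/n$, so $\sum_ua_u^2=O(n^{-\zeta/3})$. Hence for $t\in[1/2,1]$,
\[
(\log g_S)''(t)=-\frac{|S|}{t^2}-\sum_{u\notin S}\frac{a_u^2}{(1-ta_u)^2}\ge-4L .
\]
So $e^{2L(1-t)^2}g_S(t)$ is log-convex, and thus convex, on $[1/2,1]$. Consequently $\Psi(t):=e^{2L(1-t)^2}\psi(t)$ is convex on this interval. With $\lambda:=\eps\sqrt L$ and $\psi\le n$ we get
\[
\psi(1-\eps)\le\Psi(1-\eps)\le(1-\lambda)\Psi(1)+\lambda\Psi(1-1/\sqrt L)\le\psi(1)+e^2\lambda n .
\]
The claim follows from~\eqref{eqPsi}, since $\eps+e^2\lambda\le8\lambda$.
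\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemRobust}]
Part (i) follows from~\eqref{ES} with $\Lambda=L$. For (ii) let $\eps:=\gamma/(100\sqrt L)$, where $L$ is chosen below.

We first bound $\bigL(G_{1-2\eps})$. Let $f$ be the maximum of $\bigL(H)$ over all subgraphs $H\subseteq G_{1-2\eps}$ of maximum degree at most $\Delta$. Deleting an edge lowers $\bigL$ by at most $2L$, so $f\ge\bigL(G_{1-2\eps})-2LX_\Delta$. By Lemmas~\ref{lemVol} and~\ref{lemConvex}, $\Ex f\ge\nu-\gamma n/5$ for a large constant $\Delta$. Removing a vertex from $H$ lowers $\bigL(H)$ by at most $(\Delta+1)L$, so each $Z_v$ affects $f$ by at most this amount. By McDiarmid's inequality, with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eqBig}
\bigL(G_{1-2\eps})\ge f\ge\nu-\gamma n/4 .
\end{equation}

Now uncover all $t_v$, and uncover $G_{1-2\eps}$ with its positions. Let $\rho$ be given by Lemma~\ref{lemGlobal} for $\gamma/4$. With probability $1-e^{-\Omega(n)}$ we have~\eqref{eqBig}, the conclusion of that lemma holds within $V_{1-2\eps}$, and $V_{1-\eps}\setminus V_{1-2\eps}$ has at least $\eps n/2$ vertices. Consider a partition of the components of size at least $L$ into two classes, each containing at least $\gamma n/4$ vertices. By~\eqref{bridge}, each vertex of $V_{1-\eps}\setminus V_{1-2\eps}$ independently joins the two classes with probability at least $q:=(2^{-D}c_L\rho)^2$. So the probability that some such partition is not joined is at most $2^{n/L}e^{-q\eps n/2}$. Since $q$ does not depend on $L$, we can choose $L$ so large that $q\eps/2>1/L$. The bound is then $e^{-\Omega(n)}$.

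Suppose that all these partitions are joined. Group the components of size at least $L$ according to the component of $G_{1-\eps}$ that contains them. If every group missed more than $3\gamma n/4$ of their vertices, we could form a partition as above that respects the groups. One class would be a single group with at least $\gamma n/4$ vertices if there is one, and otherwise a minimal union of groups with at least $\gamma n/4$ vertices. This partition would not be joined. So some group misses at most $3\gamma n/4$ vertices, and (ii) follows from~\eqref{eqBig}.
\end{proof}

The second statement is the tail bound.

\begin{lemma}\label{lemTail}
Let $\gamma,\eps,\nu$ be as in Lemma~\ref{lemRobust}, and suppose that $\nu\ge2\gamma n$. There is a constant $c_0>0$ such that, uniformly for $t\in[1-\eps/2,1]$, $R\subseteq V$ and $1\le k<\nu-\gamma n$,
\[
\Pr[|C_t(R)|=k]=O(e^{-c_0k}).
\]
\end{lemma}

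We need an analogue of Lemma~\ref{lemGlobal} for sets of any size. A union bound over all vertex sets is not affordable here, so we follow an exploration instead.

\begin{lemma}\label{lemRows}
For all $t,R$ and $k\geq 1$, the probability that $C_t(R)$ has $k$ vertices and occupies fewer than $k/50$ rows is at most $e^{-k}$.
\end{lemma}
\begin{proof}
Condition on $V_t$. List the vertices of $C_t(R)$ by repeatedly appending the smallest unlisted vertex of $V_t$ that lies in $R$ or has a listed neighbour. Let $r_1,r_2,\dots$ be the occupied rows in the order of their first appearance. Call a listed vertex a \emph{repeat} if its row has appeared before. Put $m:=\lfloor k/50\rfloor$ and $j:=\lceil k/2\rceil$. On the event in question there are a set $X\subseteq V_t$ of $j$ vertices and a map $\iota:X\to\{1,\dots,m\}$ such that
\begin{equation}\label{eqRepeat}
\text{every $u\in X$ is a repeat and lies in row $r_{\iota(u)}$.}
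\end{equation}

Fix $X$ and $\iota$. Let $X_i:=\{u\in X:\iota(u)\ge i\}$. Let $\tilde r_i$ be the $i$-th row that appears when the listing is carried out in $G_t-X_i$, or an arbitrary fixed row if fewer rows appear. Suppose that~\eqref{eqRepeat} holds and $X_i\neq\emptyset$. Then all vertices of $X_i$ are listed after the first vertex of row $r_i$. Deleting them does not alter the listing up to that vertex, so $\tilde r_i=r_i$. Thus~\eqref{eqRepeat} implies that every $u\in X$ lies in row $\tilde r_{\iota(u)}$.

The rows $\tilde r_1,\dots,\tilde r_i$ are determined by the variables $Y_{uv}$ and the positions outside $X_i$. So we may uncover the positions in $X$ in increasing order of $\iota$, and each has conditional probability $1/M$ to lie in its prescribed row. Hence~\eqref{eqRepeat} has probability at most $M^{-j}$. A union bound gives
\[
\binom nj m^jM^{-j}\le(em/j)^j\le(e/25)^{k/2}\le e^{-k}.\qedhere
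\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemTail}]
Run the procedure of Section~\ref{secProc}. By Lemmas~\ref{lemRobust} and~\ref{lemGlobal} and the Chernoff bound, the following holds after Phase 1 with probability $1-e^{-\Omega(n)}$: we have $|K'|\ge\nu-\gamma n\ge\gamma n$, the set $K'$ occupies at least $\rho n$ columns, and $|F|\ge\eps n/4$. Each $u\in F$ then independently belongs to $F'$ with probability at least $c_L\rho n/M$. So $|F'|=\Omega(n)$ with probability $1-e^{-\Omega(n)}$. Since $k\le n$, we may assume all of this.

Suppose that $|C_t(R)|=k$. Every vertex of $K'\cup F'$ lies in a component of $G_t$ with more than $k$ vertices. Hence $C_t(R)$ avoids $K'\cup F'$. It follows that $C_t(R)=C'$ and that there is no edge between $C'$ and $F'$. By Lemma~\ref{lemRows}, up to an error of $e^{-k}$ we need only consider the case that $C'$ occupies at least $k/50$ rows.

The set $C'$ and its positions are known after Phase 3. In Phase 4, each $u\in F'$ independently receives a neighbour in $C'$ with probability
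\[
\frac{\Pr[\text{a fresh $u$ has neighbours in both }C'\text{ and }K']}{\Pr[\text{a fresh $u$ has a neighbour in }K']}\ge c_L^2\,\frac{k}{50M}\cdot\frac{\rho n}{M}=\Omega(k/n),
\]
by~\eqref{bridge}. The probability that none of the $\Omega(n)$ vertices of $F'$ does so is $e^{-\Omega(k)}$. None of the constants depends on $t$ or $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We may assume $\delta<1$. Apply Lemma~\ref{lemRobust} with $\gamma:=\delta/4$. W.h.p.\ $|K|\le\max\{L,\nu+\gamma n\}$. If $\nu<2\gamma n$, then $|K|<\delta n$ and there is nothing to prove. Otherwise $|K|-\delta n<\nu-\gamma n$, so it suffices to consider sets of size $k<\nu-\gamma n$.

Let $c_0$ be given by Lemma~\ref{lemTail}. Choose first $t\in[1-\eps/2,1)$ with $t\ge e^{-c_0/4}$, and then $c\in(0,c_0/4]$ with $(1-t)^c\ge e^{-c_0/4}$. Let $\mathcal E(R,k)$ be the event that there is a set $S\supseteq R$ with $|S|=k$ and $|N(S)|\le ck$ such that every component of $G[S]$ meets $R$. This event depends only on $G$. If it holds, fix such an $S$. With conditional probability at least $t^k(1-t)^{ck}\ge e^{-c_0k/2}$, the set $V_t$ contains $S$ and avoids $N(S)$. In that case $C_t(R)=S$. Therefore
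\[
\Pr[\mathcal E(R,k)]\le e^{c_0k/2}\Pr[|C_t(R)|=k]=O(e^{-c_0k/2}).
\]

Suppose that a set $S$ with $k$ vertices and $s$ components violates the theorem. Then $\mathcal E(R,k)$ holds for a set $R$ of size $s$, and $\log(en)\le s\log(en/s)<c_0k/4$. Since $\binom ns\le(en/s)^s$, there are at most $ke^{c_0k/4}$ such sets $R$ for each $k$. The probability of a violation is thus at most
\[
o(1)+\sum_{k>4\log(en)/c_0}O(ke^{-c_0k/4})=o(1).\qedhere
\]
\end{proof}

\section{Separators}\label{secSep}

In the first two subsections the model has a giant, so $|K|\geq\theta n$ w.h.p. We apply Theorem~\ref{thmMain} with $\delta=\theta/2$, which covers all sets of size at most $|K|/2$.

\subsection{Lower Bounds on Separators}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thmEdge}]
Let $S\subseteq K$ have $k\le|K|/2$ vertices and $s$ components, and put $b:=|\partial S|$. Since $K$ is connected, $b\ge s\ge1$. Also $b\ge|N(S)|$, and we may assume $b\le n$. Theorem~\ref{thmMain} gives $ck\le2b\log(en/b)$. Using $\log(ez)\le2\sqrt z$, we get $n/b\le(4n/(ck))^2$. Hence $\log(en/b)=O(\log(en/k))$, and so $b=\Omega(k/\log(en/k))$.
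\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}, except for the lower bound in (b)]
(a) By Lemma~\ref{lemRobust} with $\gamma=\theta/4$, w.h.p.\ $\bigL(G)-|K|\le\theta n/2$. So every other component $S$ has at most $|K|/2$ vertices. As $N(S)=\emptyset$, Theorem~\ref{thmMain} gives $|S|\le\log(en)/c$.

(b) A ball in $K$ gains at least one vertex per step. Once it has $\frac2c\log(en)$ vertices, it grows by a factor of at least $1+c/2$ per step until it has more than $|K|/2$. So any two balls of radius $O(\log n)$ meet.

(c) We may assume $\eta\le\delta\le\theta/4$. Suppose that $|X|\le\eta n$ and that all components of $K\setminus X$ have fewer than $|K|-\delta n$ vertices. Then some union $S$ of them satisfies $\delta n\le|S|\le|K|-\delta n$. By the lower bound in Theorem~\ref{thmEdge}, $\vol(X)\ge|\partial S|\geq\gamma n$ for some $\gamma=\gamma(\delta)>0$. For small $\eta$ this contradicts Lemma~\ref{lemVol}. Finally, a graph of treewidth $m$ has $m+1$ vertices whose deletion leaves only components of at most half its size.
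\end{proof}

\subsection{Matching Constructions}

For $j\ge1$ and $h\ge0$, a \emph{$(j,h)$-trap} is a set $T=\{v_1,\dots,v_j\}\cup H$ of $j+h$ vertices whose incident edges are exactly the following:
\begin{itemize}
\item the edges of a path $v_0v_1\dots v_j$, where $v_0\notin T$;
\item all edges between $v_j$ and $H$;
\item some set of at least $\frac{c_L}{2}\binom h2$ edges inside $H$.
\end{itemize}
The case $h=0$ is a pendant path. The case $h>0$ is needed only in the appendix.

\begin{lemma}\label{lemTrap}
There are constants $c_1,C_1>0$ such that w.h.p., for all $j\geq1$ and $h\geq 0$ with $j+h+\log h!\le c_1\log n$, the giant contains at least $ne^{-C_1(j+h)}/h!\ge1$ pairwise disjoint $(j,h)$-traps.
\end{lemma}
\begin{proof}
Let $X$ count the $(j,h)$-traps in components of size at least $\Lambda:=\log^2n$. By Corollary~\ref{cor}(a), w.h.p.\ they lie in $K$. A trap is a side of a bridge, and two such sides in one component are nested, are disjoint, or cover the component. So the counted traps are pairwise disjoint.

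A trap that is counted in $G$ but not in $G-u$ either contains $u$, or lies in a component of $G-u$ that has fewer than $\Lambda$ vertices and is adjacent to $u$. A trap that is counted in $G-u$ but not in $G$ contains a neighbour of $u$. Hence~\eqref{ES} gives $\Var X=O(n^{2-\zeta}\log^4n)$.

To bound $\Ex X$, fix distinct light vertices $v_0,\dots,v_j$ and a set $H$ of $h$ further light vertices, and let $T$ be as above. Let $\mathcal A$ be the following event. The vertices $v_{i-1},v_i$ share a row for odd $i$ and a column for even $i$. All vertices of $H$ lie in the column of $v_j$ if $j$ is odd, and in its row if $j$ is even. Then $\Pr[\mathcal A]=M^{-j-h}$, and we condition on $\mathcal A$.

Call a pair in $T\cup\{v_0\}$ \emph{forbidden} if it is neither an edge of the path nor contained in $H\cup\{v_j\}$. The event $\mathcal A$ does not tie a forbidden pair to a common row or column, so its two positions are still independent and uniform. By~\eqref{U}, the sum $\Sigma$ of $p_{uv}$ over all forbidden pairs has expectation $O(\log^2n/n)$. So with probability at least $1/2$, the positions in $T$ are such that the conditional expectation of $\Sigma$ is at most $n^{-1/2}$. Fix such positions.

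Let $G':=G-T-v_0$. By~\eqref{U}, a vertex $u$ of $G'$ has a neighbour in $T$ with probability $O(w_u|T|/n)=o(1)$. So there is no edge between $T$ and $G'$ with probability $e^{-O(|T|)}$. Apply Lemma~\ref{lemRobust} with $\gamma=\theta/4$. Part (i) forces $\nu\ge3\theta n/4$. Independently of $G$, the set $V_{1-\eps}$ avoids $T\cup\{v_0\}$ with probability $\eps^{|T|+1}=e^{-o(n)}$. So part (ii) and Lemma~\ref{lemGlobal} show that, with probability $1-e^{-\Omega(n)}$, the graph $G'$ has a component $K'$ with at least $\theta n/2$ vertices that occupies at least $\rho n$ columns. As $G'$ is independent of the positions in $T\cup\{v_0\}$, both events hold together with probability $e^{-O(|T|)}$.

It remains to uncover $x_{v_0}$, the edges at $v_0$, and the edges inside $T$. The column of $v_0$ meets $K'$ with probability at least $\rho n/M$. Given such a position, the following four events are independent:
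\begin{itemize}
\item $v_0$ has a neighbour in $K'$, with probability at least $c_L$;
\item the $j+h$ prescribed edges are present, with probability at least $c_L^{j+h}$;
\item $H$ spans enough edges, with probability at least $c_L/2$, by Markov's inequality for the number of non-edges;
\item no forbidden pair is an edge, with probability at least $1-\Sigma$.
\end{itemize}
Averaging over $x_{v_0}$, all of this happens with probability at least $\frac12c_L^{j+h+2}(\rho n/M-n^{-1/2})$, and then $T$ is counted by $X$.

There are at least $(n/4)^{j+h+1}/h!$ choices for $v_0,\dots,v_j,H$, and a trap determines this choice. So $\Ex X\ge2ne^{-C_1(j+h)}/h!$ for a constant $C_1$. For small $c_1$ this is at least $n^{1-\zeta/4}$. By Chebyshev's inequality, $X\ge\Ex X/2$ with probability $1-n^{-\Omega(1)}$. A union bound over the $O(\log^2n)$ pairs $(j,h)$ completes the proof.
\end{proof}

A $(\lfloor c_1\log n\rfloor,0)$-trap gives the lower bound in Corollary~\ref{cor}(b).

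\begin{proof}[Proof of the upper bound in Theorem~\ref{thmEdge}]
Let $j:=\lfloor\min\{c_1,1/C_1\}\log(n/k)\rfloor$. If $j=0$, then $k=\Omega(n)$, and any set will do because $G$ has $O(n)$ edges. Otherwise $j=\Omega(\log(en/k))$, and $K$ contains at least $k$ disjoint pendant paths with $j$ vertices each. Take $\lfloor k/j\rfloor$ of them and, if needed, a final segment of one more. This gives $k$ vertices with at most $\lceil k/j\rceil$ boundary edges.
\end{proof}

\subsection{Pinned Distance Functions}

As in~\cite{BKLeu,KRS}, we cut along one coordinate.

\begin{proof}[Proof of Theorem~\ref{thmPinned}]
Let the coordinate $i$ belong to all members of $\cI_D$. Put $\chi:=\min\{\sigma,\alpha-1,1/(2D)\}$. Divide the $i$-th coordinate into $Q:=\lceil n^{\chi/2}\rceil$ equal intervals, and delete all edges between different intervals. W.h.p.\ every interval contains $O(n^{1-\chi/2})$ vertices.

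Given $z=x_u-x_v$, the vertices $u,v$ lie in different intervals with probability at most $\min\{1,Q|z_i|_T\}$. By~\eqref{U}, the pair contributes a deleted edge with probability at most
\[
c_U\Big(\frac{w_uw_v}{n}\Big)^{1+\chi}\sum_{I\in\cI}\int_{\T^d}\min\{1,Q|z_i|_T\}\,\|z\|_I^{-D(1+\chi)}\,dz .
\]
If $|I|>D$, the integral is $O(1)$ because $D(1+\chi)<|I|$. If $|I|=D$, it is $O(Q)$ because $|z_i|_T\le\|z\|_I$ and $D(1+\chi)-1<D$. By~\eqref{W}, we delete $O(Qn^{1-\chi})$ edges in expectation. Markov's inequality gives the claim with $\xi=\chi/3$.
\end{proof}

\section{Conclusion}

We have determined the smallest edge separators of the giant at every scale, for the MCD and for all split distance functions. Among Boolean distance functions nothing lies in between: either the giant has the profile $k/\log(en/k)$, or the whole graph falls apart after the deletion of $n^{1-\Omega(1)}$ edges. Our classification does not cover all formulae in which a coordinate is used more than once. The simplest example is $\cI=\{\{1,2\},\{1,3\},\{2,3\}\}$, which is neither split nor pinned. We expect Theorem~\ref{thmMain} to hold whenever the distance function is not pinned. In this example, however, a single fresh vertex cannot join two arbitrary sets, so our proof does not apply.

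\appendix
\section{Appendix: Mixing Time}

Here we prove Theorem~\ref{thmMix}. Put $\ell:=\log n/\log\log n$. Theorem~\ref{thmMain} compares the boundary of a set with its size, whereas the walk is governed by volumes. The next two lemmas close this gap.

\begin{lemma}\label{lemA1}
There is a constant $C_2$ such that w.h.p.\ every vertex $v$ with $w_v\ge C_2\log n$ has degree $\Theta(w_v)$, and every $S\subseteq V$ satisfies $\vol(S)=O(|\partial S|+\ell|S|)$.
\end{lemma}
\begin{proof}
Call $v$ \emph{heavy} if $w_v\ge C_2\log n$. Given $x_v$, every other vertex is independently adjacent to $v$ with probability $\Omega(w_v/n)$, by~\eqref{EP}. So for large $C_2$, the Chernoff bounds show that w.h.p.\ every heavy $v$ has degree $O(w_v)$ and has $\Omega(w_v)$ light neighbours.

If $v$ is not heavy, then by~\eqref{U} and~\eqref{W} its expected number of neighbours of weight at least $w_v$ is $O(w_v^{1-\sigma})=O(\log^{1-\sigma}n)$, also given $x_v$. This number exceeds $A\ell$ with probability at most $(\log n)^{-\sigma A\ell/2}=n^{-\sigma A/2}$. So w.h.p.\ it is $O(\ell)$ for all such $v$. In the same way, all light vertices have degree $O(\ell)$.

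Consequently, $O(\ell|S|)$ edges of $E(S)$ have no heavy endpoint. The number of the remaining ones is at most a constant times the number of edges from heavy vertices of $S$ to light vertices. Each of these edges belongs to $\partial S$ or ends at a light vertex of $S$, so there are $O(|\partial S|+\ell|S|)$ of them.
\end{proof}

\begin{lemma}\label{lemA2}
For every constant $A\ge1$, w.h.p.\ every connected set $S$ with $|S\cup N(S)|\le A\log n$ satisfies $|E(S)|=O(\ell^2)$.
\end{lemma}
\begin{proof}
For a tree $\cT$ let $\mu(\cT):=\prod_{\{u,v\}\in\cT}C_0w_uw_v/n$. By~\eqref{U}, $\Pr[\cT\subseteq G]\le\mu(\cT)$. A vertex $u$ occurs $\deg_\cT(u)-1$ times in the Pr\"ufer code of $\cT$. So the sum of $\mu(\cT)$ over all trees on a set $S$ of size $k\ge2$ equals $(C_0/n)^{k-1}W(S)^{k-2}\prod_{u\in S}w_u$. As $W(V)=O(n)$, there is a constant $C_3\geq e$ such that for all $\omega\ge k\geq1$,
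\begin{equation}\label{eqTrees}
\sum_{|S|=k,\ W(S)\le\omega}\ \ \sum_{\cT\text{ on }S}\mu(\cT)\le n(C_3\omega/k)^k .
\end{equation}
Put $a:=A\log n$ and $\omega:=A_1\log n$ for a large constant $A_1$.

\emph{Step 1: w.h.p.\ all sets $S$ in question have $W(S)\le\omega$.}
By Lemma~\ref{lemA1}, vertices of weight at least $\omega/2$ have degree more than $a$, so they are not in $S$. If $W(S)>\omega$, we can therefore grow a tree $\cT\subseteq G$ on a set $S'\subseteq S$ with $\omega/2\le W(S')\le\omega$. It satisfies $|S'|\le a$ and $|N(S')|\le a$.

Fix such a tree and root it. Bound each $p_{uv}$ along $\cT$ by $\sum_I\varphi^I_{uv}$ and expand the product. Each term assigns a set $I_u\in\cI$ to every non-root vertex $u$. After normalisation, the term is the density of the following law $\widetilde\Pr$ of the positions in $S'$. The root is uniform. For every other $u$, the coordinates in $I_u$ are those of its parent plus an independent random shift, and the remaining coordinates are fresh and uniform. Vertices outside $S'$ keep their law. By~\eqref{U},
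\[
\Pr[\cT\subseteq G,\ |N(S')|\le a]\le\mu(\cT)\max_{(I_u)}\widetilde\Pr[|N(S')|\le a].
\]
Since the distance function is split, we can choose $J_u\in\cI_D$ disjoint from $I_u$; for the root any $J_u\in\cI_D$ will do. The $J_u$-coordinates of the $x_u$ form independent uniform points $y_u\in\T^D$. Let $Q_u$ be the cube of volume $w_u/n$ centred at $y_u$, and let $r:=\lceil\sqrt{A_1}\rceil$. Given the earlier cubes, $Q_u$ meets one of them with probability at most $2^Da\omega/n$. So with probability at least $1-n^{-r/2}$, fewer than $r$ cubes meet an earlier one.

In that case the cubes fall into at most $r$ families of pairwise disjoint cubes, so their union has volume at least $\omega/(2rn)$. Hence, for some $J\in\cI_D$, the cubes with $J_u=J$ cover a volume of at least $\omega/(2r|\cI|n)$. A vertex outside $S'$ whose $J$-coordinates lie in such a cube $Q_u$ is adjacent to $u$ with probability at least $c_L$. Thus $|N(S')|$ dominates a binomial variable with mean $\Omega(\sqrt{A_1}\log n)$, which exceeds $2a$ for large $A_1$. It follows that $\widetilde\Pr[|N(S')|\le a]\le n^{-c_2\sqrt{A_1}}$, where $c_2>0$ does not depend on $A_1$. By~\eqref{eqTrees}, the expected number of such trees is at most
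\[
a\,n\,(C_3A_1/A)^{A\log n}\,n^{-c_2\sqrt{A_1}},
\]
which is $o(1)$ for large $A_1$.

\emph{Step 2: no set of small weight has many neighbours in $S$.}
Let $m:=\lceil A_2\ell\rceil$ for a large constant $A_2$. We claim that w.h.p.\ no connected $S$ with $W(S)\le\omega$ contains a set $R$ with $W(R)\le\log^{0.9}n$ and $|N(R)\cap S|\ge2m$.

Given such $S$ and $R$, join each vertex of $N(R)\cap S$ to one neighbour in $R$, and extend this forest to a spanning tree of $G[S]$. Since $|R|\le m$, at least $m$ entries of its Pr\"ufer code lie in $R$. For $|S|=k$, the codes with this property have total weight at most $2^kW(R)^m\omega^{k-2-m}$, instead of the bound $\omega^{k-2}$ used in~\eqref{eqTrees}. There are at most $2^k$ choices of $R$. So the probability that the claim fails is at most
\[
\sum_{k\le\omega}n(4C_3\omega/k)^k(\log n)^{-m/10}\le\omega\, n\,e^{4C_3\omega}\,n^{-A_2/10},
\]
which is $o(1)$ for large $A_2$.

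\emph{Step 3: counting edges.}
Let $S^+$ be the set of vertices of $S$ with at least $\log^{1/2}n$ neighbours in $S$. Form $R\subseteq S$ by including each vertex independently with probability $\log^{-1/4}n$. Then $W(R)\le\log^{0.9}n$ with probability $1-o(1)$, and each vertex of $S^+$ lies in $N(R)$ with probability $1-o(1)$. So some $R$ with $W(R)\le\log^{0.9}n$ has at least half of $S^+$ in $N(R)$. By Step 2, $|S^+|\le4m$. Hence $|E(S)|\le(4m)^2+a\log^{1/2}n=O(\ell^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMix}]
Let $\pi$ be the stationary distribution on $K$.

\emph{Lower bound.} By Lemma~\ref{lemTrap}, $K$ contains a $(j,h)$-trap $T$ with $j=\Theta(\log n)$ and $h=\Theta(\ell)$. Let $f(v_i):=i$, let $f:=j$ on $H$, and let $f:=0$ outside $T$. Then the sum of $(f(u)-f(v))^2$ over all edges equals $j$, while $\sum_v\deg(v)f(v)^2=\Omega(h^2j^2)$. Since $\pi(T)=o(1)$, we have $\Var_\pi f\ge\frac12\Ex_\pi f^2$. So the spectral gap is $O(1/(h^2j))$. The mixing time is at least $(1/\mathrm{gap}-1)\log2$ by~\cite[Chapter 12]{LP}, and this is $\Omega(\ell^2\log n)$.

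\emph{Upper bound.} By a theorem of Peres and Sousi~\cite[Theorem 1.1]{PS}, the mixing time of the lazy version of a reversible chain is at most an absolute constant times $\max\Ex_x[\tau_U]$. Here $\tau_U$ is the hitting time of $U$ for the non-lazy chain, and the maximum is over all states $x$ and all sets $U$ with $\pi(U)\ge1/4$. Fix such a $U\subseteq K$ and $x\in K\setminus U$. By Lemma~\ref{lemVol}, $|U|\ge\delta n$ for a constant $\delta>0$. We bound $\Ex_x[\tau_U]$ by a level set argument in the style of~\cite{BK,LMS}.

Let $g(y)$ be the expected number of visits to $y$ before $\tau_U$, divided by $\deg(y)$. Then $g=0$ on $U$, and $\sum_{v\sim y}(g(y)-g(v))=\mathbf 1\{y=x\}$ for $y\in K\setminus U$. For $\lambda\ge0$, sum this identity over a component of the set $\{g>\lambda\}$. The result is the total drop of $g$ along the boundary edges of that component, which is positive. So the component contains $x$. Hence every non-empty set $\{g>\lambda\}$ is connected, and the drops along its boundary edges are positive and sum to $1$.

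Put $\lambda_0:=0$ and $S_i:=\{g>\lambda_i\}$. As long as $S_i\ne\emptyset$, put $b_i:=|\partial S_i|$ and $\lambda_{i+1}:=\lambda_i+2/b_i$. At least half of the edges in $\partial S_i$ have a drop of at most $2/b_i$, and their inner endpoints do not belong to $S_{i+1}$. Thus $\vol(S_{i+1})\le\vol(S_i)-b_i/2$, and
\[
\Ex_x[\tau_U]=\int_0^\infty\vol(\{g>\lambda\})\,d\lambda\le2\sum_i\frac{\vol(S_i)}{b_i}.
\]
All $S_i$ are connected and have size at most $|K|-\delta n$. Let $c$ be given by Theorem~\ref{thmMain} for this $\delta$.

If $|S_i|\ge\frac2c\log(en)$, then $b_i\ge c|S_i|/2$, so $\vol(S_i)/b_i=O(\ell)$ by Lemma~\ref{lemA1}. In each such step the volume shrinks by a factor $1-\Omega(1/\ell)$. So there are $O(\ell\log n)$ such steps, and they contribute $O(\ell^2\log n)$.

The sets $S_i$ decrease strictly, so there are $O(\log n)$ further steps. If $b_i\ge\log n$ in such a step, then $\vol(S_i)/b_i=O(\ell)$ by Lemma~\ref{lemA1}. Otherwise $|S_i\cup N(S_i)|=O(\log n)$, and $\vol(S_i)/b_i\le2|E(S_i)|+1=O(\ell^2)$ by Lemma~\ref{lemA2}. These steps also contribute $O(\ell^2\log n)$, which completes the proof.
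\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AKN} M.~Aizenman, H.~Kesten, C.~M.~Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111, 1987.
\bibitem{BK} I.~Benjamini, G.~Kozma. A resistance bound via an isoperimetric inequality. \emph{Combinatorica} 25, 2005.
\bibitem{BKW} I.~Benjamini, G.~Kozma, N.~Wormald. The mixing time of the giant component of a random graph. \emph{Random Structures Algorithms} 45, 2014.
\bibitem{BLLR} Z.~Benjert, K.~Lakis, J.~Lengler, R.~R.~Ravi. The diameter of (threshold) geometric inhomogeneous random graphs. \emph{STACS} 2026. arXiv:2510.12543.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BKLgen} K.~Bringmann, R.~Keusch, J.~Lengler. Average distance in a general class of scale-free networks with underlying geometry. arXiv:1602.05712. Theorem numbers as quoted in~\cite{LT}.
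\bibitem{BKLeu} K.~Bringmann, R.~Keusch, J.~Lengler. Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.} 760, 2019.
\bibitem{CPP} D.~Chen, Y.~Peres, with an appendix by G.~Pete. Anchored expansion, percolation and speed. \emph{Ann. Probab.} 32, 2004.
\bibitem{FR} N.~Fountoulakis, B.~Reed. The evolution of the mixing rate of a simple random walk on the giant component of a random graph. \emph{Random Structures Algorithms} 33, 2008.
\bibitem{HH} J.~Hermon, T.~Hutchcroft. Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution. \emph{Invent. Math.} 224, 2021. arXiv:1904.10448.
\bibitem{KLSS} M.~Kaufmann, J.~Lengler, U.~Schaller, K.~Sturm. Expanders in models of social networks. arXiv:2506.19485, 2025.
\bibitem{KRS} M.~Kaufmann, R.~R.~Ravi, U.~Schaller. Sublinear cuts are the exception in BDF-GIRGs. arXiv:2405.19369, 2024.
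\bibitem{Koval} V.~Koval. Peripheral traps and lower bounds on mixing times for random walks on sparse heavy-tailed random intersection graphs. arXiv:2608.10190, 2026.
\bibitem{KRSam} M.~Krivelevich, D.~Reichman, W.~Samotij. Smoothed analysis on connected graphs. \emph{SIAM J. Discrete Math.} 29, 2015.
\bibitem{LT} J.~Lengler, L.~Todorovi\'c. Existence of small separators depends on geometry for geometric inhomogeneous random graphs. arXiv:1711.03814, 2017.
\bibitem{LP} D.~A.~Levin, Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.
\bibitem{LMD} M.~J.~{\L}uczak, C.~McDiarmid. Bisecting sparse random graphs. \emph{Random Structures Algorithms} 18, 2001.
\bibitem{LMS} R.~Lyons, B.~Morris, O.~Schramm. Ends in uniform spanning forests. \emph{Electron. J. Probab.} 13, 2008.
\bibitem{Newman} C.~M.~Newman. Some critical exponent inequalities for percolation. \emph{J. Stat. Phys.} 45, 1986.
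\bibitem{PS} Y.~Peres, P.~Sousi. Mixing times are hitting times of large sets. \emph{J. Theoret. Probab.} 28, 2015.
\end{thebibliography}

\end{document}
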